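\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Theorem 1.1}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Skel}{\mathrm{Skel}}
\newcommand{\Mod}{\mathrm{Mod}}

\title{Skeleta of open books from a single Liouville form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gay and Licata proved that removing the binding and a $2$-complex from a contact open book leaves one standard piece for each binding component. We give an elementary proof which uses neither Cerf theory nor Weinstein homotopies. It rests on one explicit Liouville form on the page, whose Liouville field is transverse to all the curves in a generating set of Dehn twists.
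\end{abstract}

\maketitle

\section{Introduction}

Darboux's theorem describes a contact $3$-manifold near a point. Gay and Licata~\cite{GL} showed that a supporting open book yields standard coordinates on almost the whole manifold, and they used these coordinates to define front projections of Legendrian links. This paper gives a simpler proof of their theorem, which we now state.

Let $(B,\pi)$ be an open book supporting a contact structure $\xi$ on a closed $3$-manifold $M$, and let $n$ be the number of components of $B$. The standard piece is $W=(0,\infty)\times S^1\times S^1$, with coordinates $(x,y,z)$ and contact structure $\xi_W=\ker(dz+x\,dy)$.

\begin{thm}[{\cite[Theorem 1.1]{GL}}]\label{thm:main}
After an isotopy of $\xi$ through contact structures supported by $(B,\pi)$, there is a finite $2$-complex $\Skel\subset M\setminus B$ such that $(M\setminus(\Skel\cup B),\xi)$ is contactomorphic to the disjoint union of $n$ copies of $(W,\xi_W)$.
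\end{thm}

As in~\cite{GL}, the coordinates come from the Liouville flow on the pages, and $\Skel$ is the set of points which do not flow to the binding. The difficulty is to control this set as the Liouville form travels once around the open book.

Gay and Licata factor the monodromy into Dehn twists and deform a Morse function on the page until each twisting curve in turn lies in a level set. This step \cite[Lemma 4.5]{GL} uses Cerf theory, the elimination of extrema from~\cite{GK}, and results of~\cite{CE} which realize handle slides and reorderings by Weinstein homotopies. Later work \cite{LM,BGL} builds on their construction, and we know of no other proof in the literature.

Our observation is that the curves need never be moved into position. Write the page as a disc with bands. The disc together with \emph{any subset} of the bands has boundary transverse to one fixed Liouville field (Lemma~\ref{lem:cyl}), and for a good choice of bands, the twists about these boundary curves already generate the mapping class group (Lemma~\ref{lem:gen}). For each such twist, the linear interpolation of Thurston and Winkelnkemper~\cite{TW} merely shears an annulus, so the skeleton can be written down.

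Several ingredients are borrowed. Treating one twist at a time, shearing a transverse annulus, and flowing inward from a model at the binding are ideas from~\cite{GL}. The form on each band is Weinstein's~\cite{We}, and the induction in Section~\ref{sec:twists} is the usual way to add boundary components to a generating set \cite[Chapter 4]{FM}.

The proof of Theorem~\ref{thm:main} ends in Section~\ref{sec:contacto}. Section~\ref{sec:morse} is a supplement, showing that our $\Skel$ is the skeleton of a Morse structure in the sense of~\cite{GL}.

\section{Background and notation}\label{sec:background}

We take $S^1=\R/2\pi\mathbb{Z}$. The manifold $M$ is connected and oriented, and contact structures are positive and co-oriented. An open book \emph{supports} $\xi$ if $\xi=\ker\alpha$, where $\alpha$ is positive on $B$ and $d\alpha$ is a positive area form on the interior of each page. The triple $(M,B,\pi)$ is determined up to diffeomorphism by the compact page $\Sigma$ and the monodromy $\phi\in\Mod(\Sigma)$, where mapping classes fix $\partial\Sigma$ pointwise. We write $\tau_\gamma$ for the Dehn twist about $\gamma$.

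A $1$-form $\lambda$ on a surface is \emph{Liouville} if $d\lambda$ is an area form. Its \emph{Liouville field} $V$ is defined by $\iota_Vd\lambda=\lambda$, so $\lambda(V)=0$ and $\mathcal{L}_V\lambda=\lambda$.

We quote three standard results.

\begin{thm}[Giroux~\cite{Gi}; see {\cite[Section 3]{Et}}]\label{thm:giroux}
Two contact structures supported by the same open book are isotopic through contact structures supported by that open book.
\end{thm}

A \emph{chain} is a sequence of simple closed curves in which consecutive curves cross once and all other pairs are disjoint.

\begin{thm}[Humphries~\cite{Hu}; see \cite{Wa,FM} for surfaces with boundary]\label{thm:hum}
Let $\Sigma$ be a regular neighborhood of a chain $c_1,\dots,c_{2g}$, so that $\Sigma$ has genus $g$ and connected boundary. Then $\Mod(\Sigma)$ is generated by the twists about the $c_i$ and, if $g\ge2$, about the boundary components of a regular neighborhood of $c_1\cup c_2\cup c_3$.
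\end{thm}

\begin{thm}[Birman; see {\cite[Sections 3.6 and 4.2]{FM}}]\label{thm:birman}
Let $\Sigma'$ be obtained from $\Sigma$ by capping a boundary component $d$ with a disc $\Delta$, and suppose $\partial\Sigma'\neq\emptyset$. Let $A_1,\dots,A_k\subset\Sigma'$ be annuli containing $\Delta$ in their interiors, whose fundamental groups, based in $\Delta$, generate $\pi_1(\Sigma')$. Then $\Mod(\Sigma)\to\Mod(\Sigma')$ is onto, and its kernel is generated by $\tau_d$ and the elements $\tau_{\gamma_i}\tau_{\gamma_i'}^{-1}$, where $\partial A_i=\gamma_i\cup\gamma_i'$.
\end{thm}

The last statement combines the capping and point-pushing exact sequences. It does not assert that point-pushing is injective, so it needs no condition on the Euler characteristic.

\section{Handle structures and Dehn twists}\label{sec:twists}

This section is purely topological. Suppose that $\Sigma$ is a disc $D$ with a set $E$ of disjoint bands attached along $\partial D$. For $I\subset E$, let $\Sigma_I$ be the union of $D$ and the bands in $I$.

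\begin{defn}
A curve in $\Sigma$ is \emph{visible} if it is isotopic to a component of $\partial\Sigma_I$ for some $I\subset E$.
\end{defn}

\begin{lem}\label{lem:gen}
Every compact connected oriented surface $\Sigma$ with nonempty boundary can be written as a disc with bands so that the twists about visible curves generate $\Mod(\Sigma)$.
\end{lem}

\begin{proof}
Fix the genus $g$ and induct on the number of boundary components. For connected boundary, attach bands $e_1,\dots,e_{2g}$ so that the feet of $e_i$ and $e_j$ alternate around $\partial D$ exactly when $|i-j|=1$. If $g=0$, the group is trivial. Otherwise, closing up the cores of the bands by straight chords in $D$ gives a chain $c_1,\dots,c_{2g}$ with regular neighborhood $\Sigma$. Likewise $\Sigma_{\{e_i\}}$ is a regular neighborhood of $c_i$, and $\Sigma_{\{e_1,e_2,e_3\}}$ is one of $c_1\cup c_2\cup c_3$. So all the curves in Theorem~\ref{thm:hum} are visible.

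To add a boundary component, attach a band $b$ whose two feet are adjacent on $\partial D$, and call the result $\Sigma$. The new boundary component $d$, which runs between these feet, lies in $\partial\Sigma_{\{b\}}$ and is therefore visible. Capping $d$ with a disc $\Delta$ gives back the previous surface $\Sigma'$, with $D$ enlarged to $D\cup b\cup\Delta$. By induction, the images of the visible twists generate $\Mod(\Sigma')$.

For each band $e\ne b$, the surface $\Sigma_{\{b,e\}}\cup\Delta$ is an annulus running once over $e$, and its boundary curves are visible in $\Sigma$. The fundamental groups of these annuli generate $\pi_1(\Sigma')$. By Theorem~\ref{thm:birman}, the subgroup generated by visible twists also contains the kernel of $\Mod(\Sigma)\to\Mod(\Sigma')$, so it is all of $\Mod(\Sigma)$.
\end{proof}

\section{Contact structures, Liouville forms and skeleta}\label{sec:forms}

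Decompose the page $\Sigma$ as in Lemma~\ref{lem:gen}. We first build a model $S$ for its interior.

Start with the plane, with polar coordinates $(r,\theta)$. Mark angles $\theta_e^\pm$, $e\in E$, in the cyclic order of the feet of the bands, and choose $\epsilon>0$ so that the arcs $|\theta-\theta_e^\pm|\le\epsilon$ are disjoint. For each $e$, take a copy $H_e$ of $\{(u,v)\in\R^2:|u|v^2<\epsilon\}$. Glue its two halves $\{\pm v>0\}$ to the sectors $\{r>0,\ |\theta-\theta_e^\pm|<\epsilon\}$ by
\[
r^2=1/|v|,\qquad \theta=\theta_e^\pm\pm uv^2 .
\]
The resulting surface $S$ consists of the plane and one extra line $L_e=\{v=0\}\subset H_e$ for each band. It is Hausdorff, since the $H_e$ are disjoint and $1/(1+r^2)$ extends continuously by zero over these lines. Under the gluing,
\[
r^2\,d\theta=v\,du+2u\,dv .
\]
These two expressions therefore define a Liouville form $\lambda$ on $S$. Its Liouville field is
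\[
V=\tfrac r2\,\partial_r\ \text{ on the plane},\qquad V=2u\,\partial_u-v\,\partial_v\ \text{ on }H_e .
\]
This field is complete, and its flow preserves the plane and each $H_e$. Its zeros are the origin of the plane and one saddle in each $H_e$.

For $I\subset E$, let $S_I\subset S$ be the open set formed by the plane and the $H_e$ with $e\in I$. Let $G_I\subset S_I$ be the graph whose vertices are the zeros of $V$ in $S_I$ and whose edges are the rays $\theta=\theta_e^\pm$, $e\in I$. Write $G=G_E$.

\begin{lem}\label{lem:cyl}
For every $I\subset E$, each component of $S_I\setminus G_I$ is a cylinder with coordinates $(s,w)\in(0,\infty)\times S^1$ in which $\lambda=s\,dw$ and $V=s\,\partial_s$. The surface $S$ is $\Sigma$ with $n$ ends attached, these being subsets $\{s\ge\mathrm{const}\}$ of the cylinders for $I=E$. Every visible curve is isotopic to the core of a cylinder for some $I$.
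\end{lem}

\begin{proof}
Choose a function $m(\theta)$ which equals $|\theta-\theta_e^\pm|$ near $\theta_e^\pm$ for $e\in I$, and is smooth and positive away from these angles. The function $\kappa=r^4m(\theta)$ equals $|u|$ near $L_e$ for $e\in I$, so it extends continuously to $S_I$. It vanishes exactly on $G_I$, and elsewhere it is smooth and satisfies $V\kappa=2\kappa$.

For large $R$, the set $P_I=\{\kappa\le1\}$ is the union of the star-shaped disc $\{r\le R,\ \kappa\le1\}$ and the bands $\{|u|\le1,\ |v|\le R^{-2}\}\subset H_e$, $e\in I$. We may thus identify $P_E$ with $\Sigma$. Interpolating radially between the star-shaped discs then isotopes $P_I$ to $\Sigma_I$.

Since $V\kappa=2\kappa$, every orbit in $S_I\setminus G_I$ crosses $\partial P_I$ exactly once, transversely. Hence the flow identifies $S_I\setminus G_I$ with $\R\times\partial P_I$, and $\lambda=e^T\lambda|_{\partial P_I}$, where $T$ is the flow time. By transversality, $\lambda|_{\partial P_I}$ is nowhere zero. On each component it therefore equals $\ell\,dw$, for a constant $\ell>0$ and a coordinate $w\in S^1$. Put $s=\ell e^T$.
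\end{proof}

Let $Z$ be any of these cylinders. Choose a smooth function $h(s)$ which equals $\pm2\pi$ for $s\le1$ and $0$ for $s\ge2$. Choose a smooth $\sigma:[0,1]\to[0,1]$ which equals $0$ near $0$ and $1$ near $1$, with $\sigma'>0$ wherever $0<\sigma<1$. Define diffeomorphisms of $Z$ by
\[
\psi_t(s,w)=(s,\,w+\sigma(t)h(s)).
\]
Then $\psi_1$ extends by the identity to a Dehn twist $\tau$ of $S$, whose handedness is set by the sign of $h$. Consider the forms
\begin{equation}\label{eq:path}
\lambda_t=(1-\sigma(t))\,\lambda+\sigma(t)\,\tau^*\lambda .
\end{equation}
Outside the annulus $\{1\le s\le2\}\subset Z$ we have $\lambda_t=\lambda$, while on $Z$,
\begin{equation}\label{eq:shear}
\lambda_t=s\,dw+\sigma(t)\,s\,h'(s)\,ds=\psi_t^*\lambda .
\end{equation}
In particular $d\lambda_t=d\lambda$. Let $V_t$ be the Liouville field of $\lambda_t$. Concatenating these paths gives the contact form we need.

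\begin{prop}\label{prop:form}
After an isotopy through contact structures supported by $(B,\pi)$, the structure $\xi$ has a contact form $\alpha$ on $M\setminus B$ which is Liouville on the interior of each page and has the following properties. Here $V$ denotes the vector field on $M\setminus B$ formed by the Liouville fields of the pages.
\begin{enumerate}
\item $\alpha\wedge d\alpha\ge\frac12\,d\pi\wedge d\alpha>0$.
\item Each component of $B$ has a deleted neighborhood with coordinates $(q,y,z)\in[q_0,\infty)\times S^1\times S^1$, where $q_0>0$ and $q\to\infty$ at $B$, in which $\pi=z$, $\alpha=dz+q\,dy$ and $V=q\,\partial_q$.
\item The set $\Skel$ of points whose forward orbits never enter these neighborhoods is a finite $2$-complex.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:gen} and~\ref{lem:cyl}, the monodromy is represented by a product $\tau_N\cdots\tau_1$, $N\ge1$, of twists of the kind just described. Take $N$ copies of $S\times[0,1]$, and glue $(p,1)$ in the $j$th copy to $(\tau_j(p),0)$ in the next, cyclically. The result is the mapping torus $Y$, fibered over $S^1$ by $z=2\pi(j-1+t)/N$. The forms~\eqref{eq:path}, taken with no $dt$ term, fit together to give a smooth $1$-form $\Lambda$ on $Y$.

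Set $\alpha=dz+\eta\Lambda$ for a constant $\eta>0$, so that
\[
\alpha\wedge d\alpha=\eta\,dz\wedge d\Lambda+\eta^2\,\Lambda\wedge d\Lambda .
\]
Here $dz\wedge d\Lambda=dz\wedge d\lambda$ is a volume form and $\Lambda\wedge d\Lambda$ has compact support. Thus (1) holds for small $\eta$. Far out in the ends of $S$ all the twists are the identity, and $q=\eta s$, $y=w$ are coordinates as in (2).

Put $q=1/\rho^2$, regard $(\rho,z)$ as polar coordinates, and add a circle $\rho=0$ to each end of $Y$. This gives an open book with page $\Sigma$ and monodromy $\phi$, which we identify with $(M,B,\pi)$. On each end, multiply $\alpha$ by a positive function $k(q)$ with $(qk)'>0$, equal to $1$ near $q_0$ and to $C/(1+q)$ for large $q$; this exists for any constant $C>q_0$. Then $d(k\alpha)$ is still positive on the interiors of the pages, and near $B$,
\[
k\alpha=C\,\frac{dy+\rho^2dz}{1+\rho^2}.
\]
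This is a smooth contact form, positive on $B$. So $\ker\alpha$ extends to a contact structure supported by $(B,\pi)$, and Theorem~\ref{thm:giroux} supplies the isotopy.

Finally, $\Skel$ is the union of the $N$ complexes given by Lemma~\ref{lem:cells} below, glued along copies of the graph $G$. This proves (3).
\end{proof}

\subsection{The skeleton of one twist}

We return to a single path~\eqref{eq:path}, supported in a cylinder $Z\subset S_I\setminus G_I$. Let $K_t\subset S$ be the set of points whose forward $V_t$-orbits do not tend to infinity.

\begin{lem}\label{lem:cells}
The set $K=\bigcup_t K_t\times\{t\}\subset S\times[0,1]$ is a finite CW complex of dimension at most $2$. It contains the graphs $K_0=G$ and $K_1=\tau^{-1}(G)$ as subcomplexes.
\end{lem}

\begin{proof}
Lemma~\ref{lem:cyl} gives $K_0=G$. Outside $Z$, the fields $V_t$ and $V$ have the same orbits. Inside $Z$, equation~\eqref{eq:shear} shows that $\psi_t$ carries each $V_t$-orbit to a $V$-orbit, and the two agree for $s\ge2$. Therefore
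\[
K_t=(G\setminus Z)\cup\psi_t^{-1}(G\cap Z).
\]
So the vertices of $G$ stay fixed, and so do its edges, except for those which are lines $\{w=w_j\}$ in $Z$. Such an edge moves to $\{w=w_j-\sigma(t)h(s)\}$.

The part $s\ge1$ of a moving edge, together with the saddle at $s=\infty$, is a compact arc varying continuously with $t$. The part $s\le1$ is the backward $V$-orbit of the point $p_j(t)=(1,\,w_j-\sigma(t)h(1))$, which travels once around the circle $\{s=1\}$, starting and ending on $G$. This circle meets each orbit at most once, so $p_j(t)$ lies on one of the lines $L_e$ for only finitely many $t$. Call these times \emph{exceptional}. At such a time the backward orbit runs along $L_e$ to a saddle. At all other times it is a radial segment in the plane, ending at the origin. In particular, every $K_t$ is a finite graph with the same vertices as $G$.

Subdivide $[0,1]$ by times $t_i$ which include $0$, $1$ and all exceptional times. As the $1$-skeleton of $K$, take the graphs $K_{t_i}\times\{t_i\}$ and the segments $\{\text{vertex}\}\times[0,1]$. The rest of $K$ is a finite disjoint union of open discs, each swept out by one edge over one interval $(t_i,t_{i+1})$. To see that these are cells, we need a parametrization of the edge which extends continuously to the ends of the interval, with limits in the $1$-skeleton.

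This is clear except for the radial segment from $p_j(t)$ when $t$ approaches, from one side, a time $t_i$ with $p_j(t_i)\in L_e$. In that case $e\in I$, and $p_j(t)$ eventually stays in one open quadrant of $H_e$. The map
\[
(u,v)\longmapsto(|v|-|u|,\ |u|v^2)
\]
is a homeomorphism from a closed quadrant of $\R^2$ to a closed half-plane, and it takes interior orbits to horizontal lines. Parametrize the segment by $|v|-|u|$, with the origin $r=0$ at parameter $+\infty$. Since $r^2=1/|v|$, the segment then converges uniformly to the path which follows $L_e$ from $p_j(t_i)$ to the saddle and continues along an edge of $G_I$ to the origin. This path lies in $K_{t_i}$, as required.
\end{proof}

\section{Contactomorphism}\label{sec:contacto}

It remains to follow the flow inward from the binding.

\begin{main}
After an isotopy of $\xi$ through contact structures supported by $(B,\pi)$, there is a finite $2$-complex $\Skel\subset M\setminus B$ such that $(M\setminus(\Skel\cup B),\xi)$ is contactomorphic to the disjoint union of $n$ copies of $(W,\xi_W)$.
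\end{main}

\begin{proof}
Take $\alpha$, $V$ and $\Skel$ from Proposition~\ref{prop:form}. By (2), the field $V$ is complete, and each orbit outside $\Skel$ crosses the union of the $n$ tori $\{q=q_0\}$ exactly once. Extend the coordinates $(q,y,z)$ along the flow by requiring $V=q\,\partial_q$. This identifies $M\setminus(\Skel\cup B)$ with $n$ copies of $(0,\infty)\times S^1\times S^1$, and $\pi=z$ throughout.

On each page, the forms $\alpha$ and $q\,dy$ agree for large $q$ and are both equal to their Lie derivatives along $V$. Hence they agree for all $q$. It follows that
\[
\alpha=q\,dy+c\,dz
\]
for a smooth function $c(q,y,z)$ which equals $1$ for $q\ge q_0$. We compute
\[
\alpha\wedge d\alpha=(c-q\,\partial_qc)\,dq\wedge dy\wedge dz,
\qquad
dz\wedge d\alpha=dq\wedge dy\wedge dz .
\]
Thus (1) says that $\partial_q(c/q)\le-1/(2q^2)$. Integrating from $q$ to $\infty$ gives $c\ge\frac12$.

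Set $x=q/c$. Then $\partial_qx>0$ and $0<x\le2q$, while $x=q$ for large $q$. So $(q,y,z)\mapsto(x,y,z)$ is a diffeomorphism onto $W$. It is a contactomorphism because $\alpha=c\,(dz+x\,dy)$.
\end{proof}

\begin{rem}
The contactomorphism takes $\pi$ to $z$ and the orbits of $V$ to the $x$-lines, so flowing along $V$ is front projection, as in~\cite{GL}. The argument in the arXiv version of~\cite{GL} takes $c$ to be identically $1$. This is impossible for nontrivial monodromy, since the Reeb field would equal $\partial_z$ on a dense set and its return map would be the identity. Dividing by $c$ removes the problem.
\end{rem}

\section{Morse structures}\label{sec:morse}

The proof above used no Morse function. For the applications in~\cite{GL}, one can be supplied afterwards.

\begin{prop}
There is a function $F$ on $M$ such that $(F,V)$ is a Morse structure compatible with $\xi$, in the sense of \cite[Definitions 3.1 and 4.1]{GL}, whose skeleton is $\Skel$.
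\end{prop}

\begin{proof}
Near $B$ we have $\alpha=\rho^{-2}dy+dz$ and $V=-\frac\rho2\partial_\rho$, and the monodromy vector field $\frac N{2\pi}\partial_t$ pairs to $1$ with $\alpha$. On each page the zeros of $V$ are one source and some saddles, and $K_t$ consists of these zeros and the descending manifolds of the saddles. Saddle connections occur only at exceptional times, when some $p_j(t)$ crosses a line $L_e$ at nonzero speed. These are handle slides.

It remains to find $F$, equal to $-\rho^2$ near $B$, which is Morse on the interior of each page with $V$ gradient-like. Such an $F$ has no interior maximum on a page, so it is automatically negative off $B$.

On $S$, let $f=\chi(r)\kappa^2+\beta(r)$, where $\kappa$ is the function from Lemma~\ref{lem:cyl} for $I=E$. Here $\chi$ is nondecreasing, equal to $0$ near $0$ and to $1$ for $r\ge1$. The function $\beta$ has $\beta'>0$ for $r>0$, and equals $r^2-2$ near $0$ and $-r^{-4}$ for $r\ge1$. Then $f=u^2-v^2$ near each $L_e$, and $Vf>0$ away from the zeros of $V$. So $f$ is Morse and $V$ is gradient-like for it.

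Given a twist $\tau$ in $Z\subset S_I\setminus G_I$, define on all the cylinders of $S_I\setminus G_I$
\begin{equation}\label{eq:level}
\tilde f=(1-\zeta(s))f+a(s).
\end{equation}
Here $\zeta$ is a bump function equal to $1$ on $[1,2]$, and $a$ is nondecreasing, constant for small $s$ and zero for large $s$. Then $\tilde f$ extends smoothly to $S$, and $\tilde f-f$ is constant near each zero of $V$. If $a'$ is large enough on the support of $\zeta$, then $V$ is gradient-like for $\tilde f$. So is every $V_t$, because $V_t-V$ is a multiple of $\partial_w$ supported where $\tilde f$ depends only on $s$.

On the corresponding copy of $S\times[0,1]$, interpolate linearly from $f$ to $\tilde f$ while $\sigma=0$, and from $\tilde f$ to $\tau^*f$ while $\sigma=1$. These functions glue to a function on $Y$ which equals $f$ far out in the ends. There apply~\eqref{eq:level} once more, now with $\zeta$ rising from $0$ to $1$, and with $a$ rising from $0$, steeply on the support of $\zeta'$ and with $a'>0$ beyond it. We may take $a=\mathrm{const}-1/q$ for large $q$. Subtracting this constant gives $F$.
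\end{proof}

\begin{rem}
The handle slides can be made to occur one at a time. The moving edges and the lines $L_e$ cut the circle $Z\cap\partial P_I$ into arcs at time $0$. The $\lambda$-lengths $\int m^{-1/2}\,d\theta$ of these arcs can be varied independently by changing $m$. If they are rationally independent, no two crossings are simultaneous.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BGL} J.~Brand, D.~Gay and J.~Licata, \emph{Morse diagrams, Murasugi sums, and the mapping class group}, arXiv:2604.00448.

\bibitem{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ. 59, 2012.

\bibitem{Et} J.~B.~Etnyre, \emph{Lectures on open book decompositions and contact structures}, Clay Math. Proc. 5 (2006), 103--141.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Math. Ser. 49, 2012.

\bibitem{GK} D.~T.~Gay and R.~Kirby, \emph{Indefinite Morse $2$-functions: broken fibrations and generalizations}, Geom. Topol. 19 (2015), 2465--2534.

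\bibitem{GL} D.~T.~Gay and J.~E.~Licata, \emph{Morse structures on open books}, Trans. Amer. Math. Soc. 370 (2018), 3771--3802; corrigendum, 373 (2020), 3007--3008. Numbered references are to arXiv:1508.05307.

\bibitem{Gi} E.~Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM (Beijing, 2002), Vol.~II, 405--414.

\bibitem{Hu} S.~P.~Humphries, \emph{Generators for the mapping class group}, Lecture Notes in Math. 722 (1979), 44--47.

\bibitem{LM} J.~E.~Licata and D.~V.~Mathews, \emph{Morse structures on partial open books with extendable monodromy}, arXiv:1702.07547.

\bibitem{TW} W.~P.~Thurston and H.~E.~Winkelnkemper, \emph{On the existence of contact forms}, Proc. Amer. Math. Soc. 52 (1975), 345--347.

\bibitem{Wa} B.~Wajnryb, \emph{An elementary approach to the mapping class group of a surface}, Geom. Topol. 3 (1999), 405--466.

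\bibitem{We} A.~Weinstein, \emph{Contact surgery and symplectic handlebodies}, Hokkaido Math. J. 20 (1991), 241--251.

\end{thebibliography}

\end{document}
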